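\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\muH}{\ensuremath{\mu\mathrm{HML}^d}}
\newcommand{\cH}{\ensuremath{\mathrm{cHML}^d}}
\newcommand{\sH}{\ensuremath{\mathrm{sHML}^d}}
\newcommand{\minH}{\ensuremath{\mathrm{minHML}^d}}
\newcommand{\gH}{\ensuremath{\mathrm{minHML}^d_{\forall_g}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\Next}{\f{Next}\,}
\newcommand{\Rich}{\mathrm{Rich}}
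\newcommand{\cur}{{\star}}

\title{Monitors for the Modal Mu-Calculus with Data Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modal $\mu$-calculus with data specifies properties of traces over an infinite alphabet, and its co-safety fragment can be compiled into register monitors. We determine the expressive power of both on traces that contain infinitely many distinct data values. On such traces, the co-safety fragment expresses exactly the properties that a Turing machine can monitor, with a fixed number of data variables and no encoding of the input. The full calculus expresses exactly the properties definable in least fixed-point logic. Neither statement extends to traces with finitely many values. For those, we show that the language previously used to separate the co-safety fragment from a larger monitorable one is in fact definable in it, and we recover the separation under the nondeterministic strong exponential time hypothesis.
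\end{abstract}

\section{Introduction}

A runtime monitor watches one execution of a system and gives a verdict once the events seen so far settle the specification. Only some specifications can be checked in this way, and a theory of monitoring has to say which. The most useful kind of answer is a \emph{maximal fragment}: a syntactic class of formulae from which monitors can be synthesised, and which expresses every monitorable property. Over finite alphabets the situation is well understood. The linear-time modal $\mu$-calculus defines exactly the $\omega$-regular properties~\cite{AN}, and its co-safety fragment is maximal among them~\cite{Adventures}.

Real events carry data, such as process identifiers, keys and timestamps. Aceto et al.~\cite{Source} develop the corresponding theory for \muH, a $\mu$-calculus that quantifies over data values and tests them for equality. They synthesise monitors for its co-safety fragment \cH, and identify these monitors with alternating register automata with existential guessing. They then argue that \cH{} is not maximal, and introduce a larger fragment \gH, which is maximal only among formulae without greatest fixed points. Two basic questions remain: what can these monitors detect, and what can the logic express?

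We answer both for \emph{rich} traces, those that contain infinitely many distinct values. A trace is rich as soon as the system keeps producing new values, however rarely. The answers rest on one observation. A formula can guess a value that will first appear far in the future. The values before that point, ordered by their last occurrences, form an initial segment of the natural numbers, and its successor relation can be checked by reading forwards. The unread part of a rich trace can therefore serve as unbounded memory, whatever it contains. Our contributions are as follows.
\begin{itemize}
\item We prove that \cH{} is \emph{universal} (Section~\ref{sec:universal} and Theorem~\ref{thm:universal}). Every computable monitor, for a property written in any formalism, can be replaced by a \cH{} formula that is sound on all traces and detects the same rich traces. So on rich traces \cH{} is maximal for effective monitorability, within \muH{} and within every stronger logic.
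\item We prove that \muH{} has exactly the expressive power of least fixed-point logic on rich traces (Section~\ref{sec:lfp} and Theorem~\ref{thm:lfp}). It thus subsumes first-order logic, existential monadic second-order logic and its own extension with past modalities. Its alternation hierarchy is infinite, and its satisfiability problem is $\Sigma^1_2$-complete.
\item We show that the language used in~\cite[Sec.~4.1]{Source} to separate \cH{} from \gH{} is definable in \cH, on all traces (Proposition~\ref{prop:blocks}). We give another language that separates the two fragments under a standard complexity hypothesis (Theorem~\ref{thm:nseth}).
\end{itemize}

\subparagraph*{Related work}
The logic goes back to Groote and Mateescu~\cite{GM}; we use the version of~\cite{Source}. Logics and automata for data words are often incomparable. On finite words, even two-way alternating register automata without guessing miss some first-order properties~\cite{NSV}. The known correspondences concern more restricted formalisms, such as two-variable logic~\cite{BDMSS}, one-register automata~\cite{DL,Figueira} and a $\mu$-calculus with class modalities~\cite{CM}. Most recently, Pi\'orkowski characterised nondeterministic register automata with guessing by a scoped version of monadic second-order logic~\cite{Pio}. We know of no earlier characterisation of \muH{} or of its monitors by a classical logic or by computability.

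It is well known that data values can simulate counters and tapes, and this yields undecidability results~\cite{NSV,DL,Source}. Those reductions choose the trace, which spells out a computation. Finkel's theorem that real-time one-counter B\"uchi automata have the topological complexity of Turing machines likewise re-encodes the input~\cite{Finkel}. In our setting the trace is arbitrary and is itself the input of the computation.

Ordering values by their last occurrences is the idea of the latest appearance record~\cite{GH}, and lists of the elements seen so far are a standard tool in dynamic complexity~\cite{GMS}. We also use Minsky's counter machines~\cite{Minsky}, the strictness of the alternation hierarchy over arithmetic~\cite{Lubarsky,Bradfield}, and Williams's technique of splitting the variables of a CNF formula into groups~\cite{Williams}.

\section{The Logic \texorpdfstring{\muH}{muHMLd}}

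\subsection{Data Words and Traces}

Let $\D$ be a countably infinite set of \emph{values}, with a fixed effective enumeration. A \emph{trace} is a sequence $t=t_0t_1\ldots\in\D^\omega$. It is \emph{rich} if infinitely many values occur in it, and $\Rich$ is the set of rich traces. A value that does not occur in $t$ is \emph{omitted}. A \emph{renaming} is a bijection of $\D$, and a \emph{property} is a set of traces that is closed under renamings. Two finite words $u$ and $w$, over $\D$ or over $\N$, have the same \emph{type} if $|u|=|w|$ and $u_i=u_j\Leftrightarrow w_i=w_j$ for all $i,j$.

\subsection{Syntax and Semantics}

The formulae of \muH{} are
\[
\varphi ::= \f{tt}\mid\f{ff}\mid\langle b\rangle\varphi\mid[b]\varphi\mid\exists x.\varphi\mid\forall x.\varphi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\min X.\varphi\mid\max X.\varphi\mid X .
\]
A guard $b$ is a Boolean combination of equalities between data variables and the symbol $\cur$, which stands for the current value. As in~\cite{Source}, recursion is \emph{guarded}: each occurrence of $X$ lies under a modality inside the fixed point that binds it. The fragment \minH{} omits $\max$. The fragment \cH{} also omits $\f{ff}$, $[b]$ and $\forall$, and its dual is \sH.

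On a fixed trace $t$, a formula denotes a set of pairs $(i,\delta)$, where $i\in\N$ is a position and $\delta$ assigns values to the data variables. The formula $\langle b\rangle\varphi$ holds at $(i,\delta)$ if $b$ is true under $\delta[\cur\mapsto t_i]$ and $\varphi$ holds at $(i+1,\delta)$. The box is dual, and quantifiers range over $\D$ and update $\delta$. A recursion variable denotes a set of pairs, and $\min$ and $\max$ are the least and greatest fixed points. For closed $\varphi$, the property $\sem\varphi$ consists of the traces on which $\varphi$ holds at position $0$. This is the semantics of~\cite{Source}, with positions in place of suffixes. Note that $X$ is evaluated under the current $\delta$. A quantifier inside a loop therefore overwrites its variable for the next iteration, as a register update does.

We write $b$ for $\langle b\rangle\f{tt}$ and $\nx\varphi$ for $\langle\f{true}\rangle\varphi$. For distinct variables $x,y$, we write $(x\leftarrow y)\varphi$ for $\exists x.(x=y\wedge\varphi)$. Such prefix operators bind more tightly than $\wedge$ and $\vee$. If $\varphi$ has no free recursion variables, its dual $\neg\varphi$ denotes its complement. We also use finite systems of equations in which every recursion variable lies under a modality. By Beki\'c's principle~\cite{AN}, their least solutions can be written with nested $\min$ operators and no new data variables.

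\subsection{Monitorability}

We monitor for satisfactions; violations are dual. A word $u$ is a \emph{good prefix} for a property $T$ if $u\D^\omega\subseteq T$. A Turing machine $M$ \emph{accepts a trace} if it accepts one of its finite prefixes. It is \emph{sound} for $T$ if every trace that it accepts lies in $T$.

\begin{definition}
A property $T$ is \emph{effectively monitorable on rich traces} if there is a Turing machine that accepts a rich trace exactly when that trace lies in $T$.
\end{definition}

We use the following two results of Aceto et al.

\begin{proposition}[{\cite[Secs.~3.3 and 4.1]{Source}}]\label{prop:source}
\leavevmode
\begin{enumerate}
\item For every closed $\varphi\in\cH$, the register monitor synthesised from $\varphi$ accepts exactly $\sem\varphi$, and so does some Turing machine.
\item For every closed $\varphi\in\minH$, some Turing machine accepts exactly the traces that have a good prefix for $\sem\varphi$. Every trace in $\sem\varphi$ has such a prefix if and only if $\varphi$ is equivalent to a formula of the fragment $\gH\subseteq\minH$.
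\end{enumerate}
\end{proposition}

\section{Counting with Data Values}\label{sec:counting}

In this section we equip \cH{} with a register that holds a natural number and can be updated along any recursively enumerable relation. Throughout, $t$ is a fixed trace.

\subsection{Numerals}

\begin{definition}
Let $i$ be a position and let $e,z$ be values. The \emph{horizon} of $e$ at $i$ is the first position $H\ge i$ with $t_H=e$, if there is one. A position $j\in[i,H)$ is \emph{final} if $t_j$ does not occur in $(j,H)$. The pair $(e,z)$ is \emph{defined at $i$} if $H$ exists and $z$ occurs in $[i,H)$. In that case exactly one final position carries $z$, and the pair \emph{denotes} the number of final positions to the right of that one.
\end{definition}

\begin{example}
On the trace $a\,b\,a\,c\,b\,e\ldots$, the horizon of $e$ at $0$ is $5$, and the final positions are $2$, $3$ and $4$. The pairs $(e,b)$, $(e,c)$ and $(e,a)$ denote $0$, $1$ and $2$. At position $3$, the last pair is undefined and the other two still denote $0$ and $1$.
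\end{example}

\begin{lemma}\label{lem:numerals}
\leavevmode
\begin{enumerate}
\item A pair that is defined at both $i$ and $i+1$ denotes the same number at both.
\item If $(e,z)$ denotes $n+1$ at $i$, then some pair $(e,z')$ denotes $n$ at both $i$ and $i+1$.
\item If $t$ contains at least $i+2K+2$ distinct values, then there are $e,z_0,\dots,z_K$ such that each $(e,z_n)$ denotes $n$ at all the positions $i,\dots,i+K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pair is defined at $i$, so $H>i$. The horizon at $i+1$ is then also $H$, and the last occurrence of $z$ before $H$ is the same.

(2) Let $z'$ be the value at the next final position to the right of the one that carries $z$. This position is at least $i+1$.

(3) Let $e$ be the $(i+2K+2)$-th distinct value of $t$, and let $H$ be its first occurrence. There are $i+2K+1$ distinct values before $H$, and at most $i+K$ of them occur before position $i+K$. So $[i+K,H)$ contains at least $K+1$ final positions. Take the values at the last $K+1$ of them, from right to left.
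\end{proof}

We identify a pair of variables with the pair of their values. The following formulae belong to \cH.
\begin{align*}
\f{Occ}(e)&=\min X.(\cur=e\vee\nx X)\\
\f{Def}(e,z)&=\f{Occ}(e)\wedge\min X.\big(\cur\ne e\wedge(\cur=z\vee\nx X)\big)\\
\f{Zero}(e,z)&=\min X.\big(\cur\ne e\wedge((\cur=z\wedge\nx(\cur=e))\vee\nx X)\big)\\
\f{Last}(e)&=\cur\ne e\wedge\exists y.\big(\cur=y\wedge\nx\min X.(\cur=e\vee(\cur\ne y\wedge\nx X))\big)\\
\f{Rep}(e)&=\cur\ne e\wedge\exists y.\big(\cur=y\wedge\nx\f{Def}(e,y)\big)\\
\f{First}(e,z)&=\min Y.\big((\cur=z\wedge\f{Last}(e))\vee(\f{Rep}(e)\wedge\nx Y)\big)\\
\f{Succ}(e,z,z')&=\min X.\big(\cur\ne e\wedge((\cur=z'\wedge\f{Last}(e)\wedge\nx\f{First}(e,z))\vee\nx X)\big)\\
\f{Eq}(e,z,f,u)&=\min X.\Big(\big(\f{Zero}(e,z)\wedge\f{Zero}(f,u)\big)\vee{}\\
&\qquad\exists z'.\exists u'.\big(\f{Succ}(e,z',z)\wedge\f{Succ}(f,u',u)\wedge(z\leftarrow z')(u\leftarrow u')\nx X\big)\Big)
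\end{align*}

\begin{lemma}\label{lem:basic}
On every trace and at every position:
\begin{enumerate}
\item $\f{Def}(e,z)$ holds iff $(e,z)$ is defined, and $\f{Zero}(e,z)$ holds iff it denotes $0$;
\item $\f{Succ}(e,z,z')$ holds iff $(e,z)$ denotes some $n$ and $(e,z')$ denotes $n+1$;
\item $\f{Eq}(e,z,f,u)$ holds iff $(e,z)$ and $(f,u)$ are defined and denote the same number.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\f{Def}$ says that the horizon exists and that $z$ occurs before it, and $\f{Zero}$ says that $z$ occurs immediately before it. Both $\f{Last}$ and $\f{Rep}$ require the horizon to lie strictly ahead. The former says that the current position is final, and the latter that it is not. Hence $\f{First}(e,z)$ says that the first final position from here carries $z$, and $\f{Succ}$ says that $z'$ and $z$ are carried by consecutive final positions, in that order. This proves (1) and (2).

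For (3), let $S$ be the set of all $(i,\delta)$ at which the two pairs denote the same number. The formula $\f{Eq}$ holds on $S$, by induction on that number and Lemma~\ref{lem:numerals}(2). Conversely, interpret $X$ as $S$ and suppose that the body holds at $(i,\delta)$. If its first disjunct holds, then $(i,\delta)\in S$. If the second holds, then $(e,z')$ and $(f,u')$ are defined at $i$ and denote the same number at $i+1$. By Lemma~\ref{lem:numerals}(1) they denote the same number at $i$, and so do their successors. Thus $S$ is a pre-fixed point, and it contains the least fixed point.
\end{proof}

\subsection{Arithmetic}

\begin{proposition}\label{prop:arith}
From a recursively enumerable relation $R\subseteq\N^2$ one can compute a formula $\theta_R\in\cH$, with free variables $e,z,f,u$, such that the following hold.
\begin{enumerate}
\item If $\theta_R$ holds at $(i,\delta)$, then $(e,z)$ and $(f,u)$ denote at $i$ numbers $n$ and $m$ with $n\mathrel{R}m$.
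\item On rich traces the converse holds too.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a deterministic machine with four counters that halts from $(n,m,0,0)$ exactly when $n\mathrel{R}m$. Such a machine can be computed from $R$: it writes $2^n3^m$ into one counter and then runs Minsky's two-counter simulation~\cite{Minsky}. We keep counter $j$ in the pair $(g,c_j)$. For each instruction $q$ we write the equation
\[
X_q=\bigwedge_{j=1}^4\f{Def}(g,c_j)\wedge\psi_q .
\]
If $q$ halts, then $\psi_q=\f{tt}$. If $q$ increments counter $j$ and goes to $q'$, then
\[
\psi_q=\exists z'.\big(\f{Succ}(g,c_j,z')\wedge(c_j\leftarrow z')\nx X_{q'}\big).
\]
If $q$ goes to $q'$ when counter $j$ is zero, and otherwise decrements it and goes to $q''$, then
\[
\psi_q=\big(\f{Zero}(g,c_j)\wedge\nx X_{q'}\big)\vee\exists z'.\big(\f{Succ}(g,z',c_j)\wedge(c_j\leftarrow z')\nx X_{q''}\big).
\]
Let $\f{Run}$ be the component of the least solution for the initial instruction, and put
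\[
\theta_R=\exists g.\exists c_1\ldots\exists c_4.\big(\f{Eq}(e,z,g,c_1)\wedge\f{Eq}(f,u,g,c_2)\wedge\f{Zero}(g,c_3)\wedge\f{Zero}(g,c_4)\wedge\f{Run}\big).
\]

For (1), let $S_q$ be the set of all $(i,\delta)$ at which the four pairs denote numbers from which the machine halts when started at $q$. Interpret each $X_q$ as $S_q$, and suppose that the right-hand side for a non-halting $q$ holds at $(i,\delta)$. By Lemma~\ref{lem:basic}, the updated pairs denote at $i$ the counters after one step. They are defined at $i+1$, so they denote the same numbers there, and the machine halts from these numbers. Hence $(i,\delta)\in S_q$. The halting case is immediate. The sets $S_q$ thus form a pre-fixed point, and (1) follows from Lemma~\ref{lem:basic}.

For (2), suppose that the machine halts within $K$ steps and that its counters never exceed $K$. Lemma~\ref{lem:numerals}(3) gives a value for $g$ and names for $0,\dots,K$ that are valid at all the positions $i,\dots,i+K$. By backward induction on $s$, the equation of the instruction reached after $s$ steps holds at $i+s$ when the $c_j$ name the counters at that time. The case $s=0$ and Lemma~\ref{lem:basic} give $\theta_R$.
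\end{proof}

\subsection{A Numeric Register}

From now on the pair $(e,z)$ holds a number, which we call the \emph{state}. One further variable $x$ holds an ordinary value. For recursively enumerable $R\subseteq\N^2$ and $P\subseteq\N$, define
\begin{align*}
\f E_R\,\varphi&=\exists f.\exists u.\big(\theta_R\wedge(e\leftarrow f)(z\leftarrow u)\varphi\big),
&\Next\varphi&=\f E_{\mathrm{id}}\,\nx\big(\f{Def}(e,z)\wedge\varphi\big),\\
\f A_R\,\varphi&=\forall f.\forall u.\big(\neg\theta_R\vee(e\leftarrow f)(z\leftarrow u)\varphi\big),
&P?&=\f E_{P\times\N}\,\f{tt}.
\end{align*}
All of these except $\f A_R$ stay within \cH. They use only the variables $e,z,f,u,g,c_1,\dots,c_4,z',u',y$, whatever $R$ and $P$ are. With $x$, this makes thirteen.

We say that a formula, or a set of pairs, is \emph{true at $(i,n,d)$} if it holds at every $(i,\delta)$ such that $(e,z)$ denotes $n$ at $i$ and $\delta(x)=d$. It is \emph{false at $(i,n,d)$} if it holds at no such $(i,\delta)$. The next lemma applies under any interpretation of the free recursion variables of $\varphi$.

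\begin{lemma}\label{lem:rules}
Item 1 holds on all traces, and items 2 and 3 hold on rich traces.
\begin{enumerate}
\item $\f E_R\,\varphi$ is false at $(i,n,d)$ if $\varphi$ is false at $(i,m,d)$ for all $m$ with $n\mathrel Rm$. Also, $\Next\varphi$ is false at $(i,n,d)$ if $\varphi$ is false at $(i+1,n,d)$.
\item $\f E_R\,\varphi$ is true at $(i,n,d)$ if $\varphi$ is true at $(i,m,d)$ for some $m$ with $n\mathrel Rm$. Also, $\Next\varphi$ is true at $(i,n,d)$ if $\varphi$ is true at $(i+1,n,d)$.
\item $\f A_R\,\varphi$ is true at $(i,n,d)$ if $\varphi$ is true at $(i,m,d)$ for all $m$ with $n\mathrel Rm$. It is false there if $\varphi$ is false at $(i,m,d)$ for some such $m$.
\end{enumerate}
In particular, $P?$ is false at $(i,n,d)$ if $n\notin P$, and on rich traces it is true there if $n\in P$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:arith}(1), every pair $(f,u)$ that satisfies $\theta_R$ denotes some $m$ with $n\mathrel Rm$. In the case of $\Next$, the new pair denotes $n$ at $i$ and is required to be defined at $i+1$, so it denotes $n$ there. This gives (1). On a rich trace, every $m$ is denoted by some pair at both $i$ and $i+1$, by Lemma~\ref{lem:numerals}(3). Such a pair satisfies $\theta_R$ whenever $n\mathrel Rm$, by Proposition~\ref{prop:arith}(2). This gives (2) and (3).
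\end{proof}

\section{A Universal Fragment: \texorpdfstring{\cH}{cHMLd}}\label{sec:universal}

To simulate a Turing machine, a formula guesses the type of an accepted prefix, stores it in the state, and compares it with the trace. We identify numbers with finite sequences of numbers through a computable bijection.

\subsection{Checking the Type of a Prefix}

Consider the following decidable relations, where $c\in\{0,1\}$, $a\in\N$ and $w\in\N^*$.
\begin{itemize}
\item $\mathrm{pop}_c$ relates $cw$ to $w$, and $\mathrm{tail}$ relates $aw$ to $w$.
\item $\mathrm{row}$ relates $aw$ to the bit string $\beta$ of length $|w|$ in which $\beta_j=1$ iff $w_j=a$.
\end{itemize}
Define
\begin{align*}
\f{Row}&=\min X.\Big(\{\varepsilon\}?\vee\big(\cur=x\wedge\f E_{\mathrm{pop}_1}\Next X\big)\vee\big(\cur\ne x\wedge\f E_{\mathrm{pop}_0}\Next X\big)\Big),\\
\f{Type}&=\min Y.\Big(\{\varepsilon\}?\vee\big(\exists x.(\cur=x\wedge\f E_{\mathrm{row}}\Next\f{Row})\wedge\f E_{\mathrm{tail}}\Next Y\big)\Big).
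\end{align*}
A bit string $\beta$ \emph{fits} $(i,d)$ if $t_{i+j}=d\Leftrightarrow\beta_j=1$ for all $j<|\beta|$.

\begin{lemma}\label{lem:type}
\leavevmode
\begin{enumerate}
\item $\f{Row}$ is false at $(i,\beta,d)$ if $\beta$ does not fit $(i,d)$. It is true there if $\beta$ fits $(i,d)$ and $t$ is rich.
\item $\f{Type}$ is false at $(i,w,d)$ if $t_i\ldots t_{i+|w|-1}$ does not have the type of $w$. It is true there if this word has the type of $w$ and $t$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of the state, unfolding the fixed point once and applying Lemma~\ref{lem:rules}. The test $\{\varepsilon\}?$ handles the empty state and is false at all others. For (1), the string $c\beta$ fits $(i,d)$ iff $c$ records whether $t_i=d$ and $\beta$ fits $(i+1,d)$. For (2), the word $t_i\ldots t_{i+|w|}$ has the type of $aw$ iff the row of $aw$ fits $(i+1,t_i)$ and $t_{i+1}\ldots t_{i+|w|}$ has the type of $w$. These are the conditions that the two bodies test.
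\end{proof}

\subsection{Maximality}

\begin{theorem}\label{thm:universal}
\leavevmode
\begin{enumerate}
\item From a Turing machine $M$ one can compute a closed formula $\varphi_M\in\cH$, with thirteen data variables, that holds on every rich trace accepted by $M$, and such that $\sem{\varphi_M}\subseteq T$ for every property $T$ for which $M$ is sound.
\item A property $T$ is effectively monitorable on rich traces if and only if $T\cap\Rich=\sem\varphi\cap\Rich$ for some closed $\varphi\in\cH$.
\end{enumerate}
The dual statements hold for violations and \sH.
\end{theorem}

\begin{proof}
Let $W\subseteq\N^*$ consist of the words that have the type of some word accepted by $M$. This set is recursively enumerable. Put
\[
\varphi_M=\exists e.\exists z.(W?\wedge\f{Type}).
\]
Suppose that $\varphi_M$ holds on $t$. By Proposition~\ref{prop:arith}(1), the chosen pair denotes some $w\in W$. By Lemma~\ref{lem:type}, a prefix of $t$ has the type of $w$. A finite injective map on $\D$ extends to a renaming, so $M$ accepts a renaming of $t$.

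Conversely, suppose that $t$ is rich and that $M$ accepts a renaming of $t$. Then a prefix of $t$ has the type of some $w\in W$. Some pair denotes $w$ at position $0$, and it satisfies both conjuncts by Lemmas~\ref{lem:rules} and~\ref{lem:type}.

Properties and $\Rich$ are closed under renamings, so these two implications give (1) and the forward direction of (2). The backward direction is Proposition~\ref{prop:source}(1).
\end{proof}

The theorem does not ask for $T$ to be definable in \muH, or in any other logic. Together with Proposition~\ref{prop:source}, it gives the following.

\begin{corollary}
On rich traces, \cH, \gH{} and the effectively monitorable formulae of \muH{} have the same expressive power. Moreover, for every closed $\varphi\in\minH$, some \cH{} formula implies $\varphi$ and holds on every rich trace that has a good prefix for $\sem\varphi$.
\end{corollary}

\begin{remark}
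For a given accepted word, the proof uses richness only through finitely many applications of Lemma~\ref{lem:numerals}(3), with parameters that depend on that word alone. So for every word $u$ accepted by $M$ there is a $k$ such that $\varphi_M$ holds on all traces that extend $u$ and contain at least $k$ distinct values. We make no attempt to minimise $k$ or the number of variables.
\end{remark}

Universality also bounds from below the cost of running these monitors. Let $T_{\mathrm{copy}}$ consist of the traces $a\,b\,w\,c\,w\,c\,t'$ in which $a,b,c$ are distinct values and $w\in\{a,b\}^*$.

\begin{corollary}
For some closed $\varphi\in\cH$, every deterministic online monitor that accepts exactly $\sem\varphi$ reaches at least $2^n$ different states on the words of length $n+2$ over two fixed values. Its memory is therefore not bounded by any function of the number of values seen.
\end{corollary}

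\begin{proof}
Theorem~\ref{thm:universal} gives $\varphi$ with $T_{\mathrm{copy}}\cap\Rich\subseteq\sem\varphi\subseteq T_{\mathrm{copy}}$. Suppose that $abw$ and $abw'$ lead to the same state, for distinct $w,w'\in\{a,b\}^n$. For rich $t'$ the monitor accepts $abwcwct'$, and hence also $abw'cwct'$, which is not in $T_{\mathrm{copy}}$.
\end{proof}

\section{Expressive Completeness: Beyond \texorpdfstring{\cH}{cHMLd}}\label{sec:lfp}

We turn to the full logic. View a trace $t$ as the structure $\mathfrak A_t$ with universe $\N\uplus\D$, the order $<$ on $\N$, and the relation $\mathrm{val}=\{(i,t_i):i\in\N\}$. Least fixed-point logic (LFP) extends first-order logic with least and greatest fixed points of formulae that are positive in a relation variable of any arity~\cite{Moschovakis}.

\begin{theorem}\label{thm:lfp}
On rich traces, \muH{} and LFP have the same expressive power, and the translations in both directions are computable.
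\end{theorem}

One direction holds on all traces. If $\varphi$ has $r$ data variables, its semantic clauses are LFP definitions of relations on $\N\times\D^r$, because the two sorts and the successor of a position are first-order definable. This translation keeps the nesting of fixed points.

The other direction has to overcome one-way reading. An LFP sentence can return to an early position at any time, whereas guarded recursion forces a \muH{} formula to keep moving forwards. We let the state carry a verified description of the past.

\subsection{Naming the Elements}

Fix an LFP sentence $\Phi$. Push its negations to the atoms, turn the parameters of its fixed points into arguments, and pad all arities. For some $r\ge1$, the result is generated by
\[
\Psi::=\lambda\mid\Psi\vee\Psi\mid\Psi\wedge\Psi\mid\exists v_j.\Psi\mid\forall v_j.\Psi\mid X(\bar v_\sigma)\mid[\mathrm{lfp}\,X.\Psi](\bar v_\sigma)\mid[\mathrm{gfp}\,X.\Psi](\bar v_\sigma).
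\]
Here $\lambda$ is a literal over $=$, $<$ and $\mathrm{val}$ in the variables $v_1,\dots,v_r$. Every $X$ has arity $r$, every fixed point binds $v_1,\dots,v_r$, and $\bar v_\sigma=(v_{\sigma(1)},\dots,v_{\sigma(r)})$ for a map $\sigma$ from $\{1,\dots,r\}$ to itself. We regard each subformula as defining an $r$-ary relation.

Fix a rich trace $t$, and let $k$ be the minimum of $r$ and the number of values that $t$ omits. Let $\mathfrak B$ be the substructure of $\mathfrak A_t$ that keeps all positions, all values that occur, and $k$ omitted values $o_0,\dots,o_{k-1}$. The following lemma is proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:omitted}
$\mathfrak A_t\models\Phi$ if and only if $\mathfrak B\models\Phi$.
\end{lemma}

Define a surjection $\nu$ from $\N$ onto $\mathfrak B$ by
\[
\nu(3j)=j,\qquad\nu(3j+1)=t_j,\qquad\nu(3j+2)=\begin{cases}o_j&\text{if }j<k,\\t_0&\text{otherwise.}\end{cases}
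\]
For $\bar a\in\N^r$, the truth of a literal at $\nu(\bar a)$ can be computed from $k$, $\bar a$ and the type of $t_0\ldots t_{\max\bar a}$.

\subsection{Recording the Past}

Let $\gamma_j$ be the distance from position $j$ to the next occurrence of $t_j$, or $0$ if there is none. The \emph{history} at position $i$ is $h_i=\gamma_0\ldots\gamma_{i-1}$. It determines the type of $t_0\ldots t_i$, since two positions carry the same value iff the later one is reached from the earlier one by steps $j\mapsto j+\gamma_j$. So for each literal $\lambda$ we can compute, from $\lambda$ and $k$ alone, a decidable set $P_\lambda$ such that
\[
(h_i,\bar a)\in P_\lambda\iff i\ge\max\bar a\text{ and }\lambda\text{ holds at }\nu(\bar a).
\]

We now let states code pairs $(h,\bar a)\in\N^*\times\N^r$. The history is useful because its entries, although they describe the past when they are read, can be checked against the future when they are written. Let $\mathrm{app}$ relate $(h,\bar a)$ to every $(h\gamma,\bar a)$ with $\gamma\in\N$. Let $\mathrm{gap}$ relate $(h\gamma,\bar a)$ to the bit string $0^{\gamma-1}1$ when $\gamma\ge1$. Let $Z$ be the set of states of the form $(h0,\bar a)$. Define
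\begin{align*}
\f{Check}&=\exists x.\Big(\cur=x\wedge\big((Z?\wedge\nx\neg\f{Occ}(x))\vee\f E_{\mathrm{gap}}\Next\f{Row}\big)\Big),\\
\f{Tick}\,\varphi&=\f E_{\mathrm{app}}(\f{Check}\wedge\Next\varphi).
\end{align*}

\begin{lemma}\label{lem:tick}
If $\varphi$ is true (respectively, false) at $(i+1,(h_{i+1},\bar a),d)$, then $\f{Tick}\,\varphi$ is true (respectively, false) at $(i,(h_i,\bar a),d)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:rules} and~\ref{lem:type}, $\f{Check}$ is true at $(i,(h_i\gamma,\bar a),d)$ if $\gamma=\gamma_i$, and false otherwise. Since $h_i\gamma_i=h_{i+1}$, the claim follows from Lemma~\ref{lem:rules}.
\end{proof}

\subsection{The Translation}

Let $\mathrm{set}_j$ relate $(h,\bar a)$ to every $(h,\bar a')$ such that $\bar a'$ agrees with $\bar a$ outside coordinate $j$. Let $\mathrm{sub}_\sigma$ relate $(h,\bar a)$ to $(h,\bar a_\sigma)$. The translation $\Psi\mapsto\Psi^*$ commutes with $\vee$ and $\wedge$, and its other clauses are
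\begin{align*}
\lambda^*&=\min Y.(P_\lambda?\vee\f{Tick}\,Y),&
X(\bar v_\sigma)^*&=\f E_{\mathrm{sub}_\sigma}\f{Tick}\,X,\\
(\exists v_j.\Psi)^*&=\f E_{\mathrm{set}_j}\Psi^*,&
([\mathrm{lfp}\,X.\Psi](\bar v_\sigma))^*&=\f E_{\mathrm{sub}_\sigma}\min X.\Psi^*,\\
(\forall v_j.\Psi)^*&=\f A_{\mathrm{set}_j}\Psi^*,&
([\mathrm{gfp}\,X.\Psi](\bar v_\sigma))^*&=\f E_{\mathrm{sub}_\sigma}\max X.\Psi^*.
\end{align*}
Every recursion variable introduced here lies under $\f{Tick}$, so recursion is guarded.

A set $F$ of pairs $(i,\delta)$ \emph{represents} a relation $S\subseteq\mathfrak B^r$ if, for all $i$, $\bar a$ and $d$, it is true at $(i,(h_i,\bar a),d)$ when $\nu(\bar a)\in S$, and false there otherwise. Nothing is required at states with a wrong history.

\begin{lemma}\label{lem:represent}
Suppose that each free recursion variable of $\Psi^*$ is interpreted by a set that represents the interpretation of the corresponding relation variable of $\Psi$. Then $\Psi^*$ represents the relation that $\Psi$ defines in $\mathfrak B$.
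\end{lemma}

\begin{proof}
We use induction on $\Psi$. Consider a literal $\lambda$ and a tuple $\bar a$. If $\lambda$ holds at $\nu(\bar a)$, then $P_\lambda?$ is true at $(i,(h_i,\bar a),d)$ for all $i\ge\max\bar a$. So is $\lambda^*$, and Lemma~\ref{lem:tick} extends this downwards to all $i$. If $\lambda$ fails at $\nu(\bar a)$, let $F$ be the set of all $(i,\delta)$ at which $(e,z)$ does not denote $(h_i,\bar a)$. With $Y$ interpreted as $F$, both disjuncts are false at every $(i,(h_i,\bar a),d)$, by Lemmas~\ref{lem:rules} and~\ref{lem:tick}. So $F$ is a pre-fixed point, and $\lambda^*$ is false at these triples.

The Boolean cases are immediate. The quantifier cases follow from Lemma~\ref{lem:rules} and the surjectivity of $\nu$. The case of $X(\bar v_\sigma)$ follows from Lemmas~\ref{lem:rules} and~\ref{lem:tick}.

For fixed points, we show by transfinite induction that each stage of $\min X.\Psi^*$ represents the same stage of $\mathrm{lfp}\,X.\Psi$. The empty set represents the empty relation. Successor stages are covered by the induction hypothesis on $\Psi$. Limit stages are covered because a union of representing sets represents the union of the relations. Both iterations are stationary at a large enough ordinal, so the one fixed point represents the other. Lemma~\ref{lem:rules} then accounts for $\f E_{\mathrm{sub}_\sigma}$. Greatest fixed points are treated in the same way, starting from the full sets and taking intersections.
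\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lfp}]
The translation depends on $t$ only through $k$; write $\Phi^*_k$ for its result. The formula
\[
\exists x_1\ldots\exists x_j.\Big(\bigwedge_{p<q}x_p\ne x_q\wedge\bigwedge_p\neg\f{Occ}(x_p)\Big)
\]
says that at least $j$ values are omitted. A Boolean combination $\f{Omit}_k$ of such formulae says that the minimum of $r$ and the number of omitted values is $k$. Since $h_0=\varepsilon$, Lemmas~\ref{lem:omitted} and~\ref{lem:represent} show that a rich trace $t$ satisfies
\[
\bigvee_{k=0}^r\Big(\f{Omit}_k\wedge\exists e.\exists z.\big(\{(\varepsilon,\bar 0)\}?\wedge\Phi_k^*\big)\Big)
\]
if and only if $\mathfrak A_t\models\Phi$.
\end{proof}

\subsection{Consequences}

Write $i\sim_t j$ when $t_i=t_j$. The next two corollaries are proved in Appendix~\ref{app:consequences}. In them, $\Sigma^1_n$ and $\Pi^1_n$ are the levels of the (lightface) analytical hierarchy.

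\begin{corollary}\label{cor:subsumes}
On rich traces, adding past modalities or unguarded recursion to \muH{} does not increase its expressive power. Moreover, \muH{} expresses on rich traces every $\Sigma^1_1$ and every $\Pi^1_1$ property of $\sim_t$.
\end{corollary}

The second statement covers first-order and existential monadic second-order logic over $(\N,<,\sim_t)$. It also covers every nondeterministic B\"uchi or Muller machine with computable steps that sees only $\sim_t$, including data automata and pebble automata.

\begin{corollary}\label{cor:hard}
Satisfiability for \muH{} is $\Sigma^1_2$-complete. For every $n$, some formula of \muH{} is not equivalent to any formula of alternation depth $n$, even on rich traces.
\end{corollary}

Over finite alphabets, by contrast, the linear-time alternation hierarchy collapses~\cite{AN}.

\section{Traces with Finitely Many Values}

Richness cannot be dropped from either main theorem. Let $V\subseteq\D$ be finite and let $\varphi$ have $r$ data variables. On traces in $V^\omega$, the quantifiers of $\varphi$ can be restricted to $V$ and $r$ further values, by the argument of Lemma~\ref{lem:omitted}. Then $\varphi$ unfolds into a formula of the ordinary $\mu$-calculus, so $\sem\varphi\cap V^\omega$ is $\omega$-regular. The property $T_{\mathrm{copy}}$ is effectively monitorable and LFP-definable, but it is not $\omega$-regular over three values.

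It remains to compare \cH{} with \gH{} on all traces.

\subsection{A Separation That Fails\dots}

Fix two distinct values $\$$ and $\#$, which we treat as constants or as free variables. Let $L$ consist of the traces $d_1\ldots d_k\,\$\,d'_1\ldots d'_l\,\#\,t'$ in which the two blocks contain neither $\$$ nor $\#$, and every $d'_j$ is among the $d_i$. It is stated in~\cite[Sec.~4.1]{Source} that no \cH{} formula defines $L$. The induction given for that claim breaks at parallel sums: each summand may fail to accept some trace of $L$ without all of them failing on the same trace. The claim itself does not hold.

\begin{proposition}\label{prop:blocks}
Some \cH{} formula defines $L$, on all traces.
\end{proposition}

\begin{proof}
The block structure is checked by
\[
\f{Shape}=\min X.\Big((\cur\ne\$\wedge\cur\ne\#\wedge\nx X)\vee\big(\cur=\$\wedge\nx\min Y.(\cur=\#\vee(\cur\ne\$\wedge\nx Y))\big)\Big).
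\]
Suppose that it holds, and let $s$ be the first position of $\$$. The \emph{rank} of a value $d$ is the number that $(\#,d)$ denotes at $s$, and $\#$ has rank $-1$. The ranks form an interval. The value $\$$ has the highest rank, and the values ranked strictly between $\#$ and $\$$ are those of the second block. At position $s$, the formula
\[
\f{Adj}=\f{Succ}(\#,q,p)\vee\big(q=\#\wedge\f{Zero}(\#,p)\big)
\]
says that the rank of $p$ exceeds that of $q$ by one. Define
\begin{align*}
\f{Split}=\min X.\Big(&(\cur=\$\wedge\f{Adj})\vee(\cur\ne\$\wedge\nx X)\vee{}\\
&\big(\cur\ne\$\wedge\exists x.(\cur=x\wedge(q\leftarrow x)\nx X\wedge(p\leftarrow x)\nx X)\big)\Big).
\end{align*}
We claim that $\f{Split}$ holds at $i\le s$ iff $p$ and $q$ have ranks, the rank of $p$ is the higher, and every value of intermediate rank occurs in $[i,s)$. For $i=s$ this is the meaning of $\f{Adj}$. For $i<s$, the condition holds exactly when it already holds at $i+1$, or when it holds at $i+1$ for both $(p,t_i)$ and $(t_i,q)$. The claim follows by downward induction. Hence $\f{Shape}\wedge(p\leftarrow\$)(q\leftarrow\#)\f{Split}$ defines $L$.
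\end{proof}

\subsection{\dots and a Conditional Replacement}

The nondeterministic strong exponential time hypothesis (NSETH)~\cite{NSETH} states that for every $\epsilon>0$ there is a $k$ such that the unsatisfiable $k$-CNF formulae with $n$ variables cannot be recognised in nondeterministic time $O(2^{(1-\epsilon)n})$.

\begin{theorem}\label{thm:nseth}
Assuming NSETH, some formula of \gH{} is not equivalent on all traces to any formula of \cH.
\end{theorem}

\begin{proof}[Proof sketch]
We use traces made of a short query followed by a graph, where the query asks about all vertices of the graph. A \cH{} formula can certify its answer by a bounded number of lookups in a table that depends on the graph alone. Sharing one table between many queries gives a fast nondeterministic refutation of CNF formulae. Appendix~\ref{app:nseth} has the full proof.
\end{proof}

We do not know whether the hypothesis can be removed. A similar question, whether conjunctive updates are weaker than first-order ones in dynamic complexity, is raised in~\cite{ZS}.

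\begin{thebibliography}{99}\small
\bibitem{Source} L.~Aceto, A.~Achilleos, D.~P. Attard, L.~Exibard, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen. Monitorability for the modal mu-calculus over systems with data: From practice to theory. arXiv:2506.06172, 2025.
\bibitem{Adventures} L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen. Adventures in monitorability: From branching to linear time and back again. \emph{Proc. ACM Program. Lang.} 3(POPL), 2019.
\bibitem{AN} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. North-Holland, 2001.
\bibitem{BDMSS} M.~Boja\'nczyk, C.~David, A.~Muscholl, T.~Schwentick and L.~Segoufin. Two-variable logic on data words. \emph{ACM Trans. Comput. Log.} 12(4), 2011.
\bibitem{Bradfield} J.~C. Bradfield. The modal mu-calculus alternation hierarchy is strict. \emph{Theor. Comput. Sci.} 195(2), 1998.
\bibitem{NSETH} M.~Carmosino, J.~Gao, R.~Impagliazzo, I.~Mihajlin, R.~Paturi and S.~Schneider. Nondeterministic extensions of the strong exponential time hypothesis and consequences for non-reducibility. In \emph{ITCS}, 2016.
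\bibitem{CM} T.~Colcombet and A.~Manuel. $\mu$-calculus on data words. arXiv:1404.4827, 2014.
\bibitem{DL} S.~Demri and R.~Lazi\'c. LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput. Log.} 10(3), 2009.
\bibitem{Figueira} D.~Figueira. Alternating register automata on finite words and trees. \emph{Log. Methods Comput. Sci.} 8(1), 2012.
\bibitem{Finkel} O.~Finkel. Borel ranks and Wadge degrees of context free $\omega$-languages. \emph{Math. Struct. Comput. Sci.} 16(5), 2006.
\bibitem{GMS} W.~Gelade, M.~Marquardt and T.~Schwentick. The dynamic complexity of formal languages. \emph{ACM Trans. Comput. Log.} 13(3), 2012.
\bibitem{GM} J.~F. Groote and R.~Mateescu. Verification of temporal properties of processes in a setting with data. In \emph{AMAST}, 1998.
\bibitem{GH} Y.~Gurevich and L.~Harrington. Trees, automata, and games. In \emph{STOC}, 1982.
\bibitem{Lubarsky} R.~S. Lubarsky. $\mu$-definable sets of integers. \emph{J. Symb. Log.} 58(1), 1993.
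\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Moschovakis} Y.~N. Moschovakis. \emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.
\bibitem{NSV} F.~Neven, T.~Schwentick and V.~Vianu. Finite state machines for strings over infinite alphabets. \emph{ACM Trans. Comput. Log.} 5(3), 2004.
\bibitem{Pio} R.~Pi\'orkowski. Scoped MSO, register automata, and expressions: Equivalence over data words. arXiv:2602.13120, 2026.
\bibitem{Williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.} 348(2--3), 2005.
\bibitem{ZS} T.~Zeume and T.~Schwentick. Dynamic conjunctive queries. arXiv:1704.01286, 2017.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:omitted}}\label{app:omitted}

If $t$ omits at most $r$ values, the two structures are equal. Otherwise, call a relation on $\mathfrak A_t$ \emph{invariant} if every permutation of the omitted values preserves it. These permutations are automorphisms. So a subformula defines an invariant relation whenever its free relation variables are interpreted by invariant relations.

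We show by induction that the restriction of this relation to $\mathfrak B^r$ is the relation that the subformula defines in $\mathfrak B$ under the restricted interpretations. Atoms and Boolean connectives are immediate. For a quantifier on $v_j$, suppose that a witness or a counterexample is an omitted value outside $\mathfrak B$. The other $r-1$ coordinates leave some $o_l$ unused, and exchanging the two values gives a witness or counterexample in $\mathfrak B$. For a fixed point, we argue stage by stage: all stages are invariant, and restriction commutes with unions and intersections. \qed

\subsection{Missing Proofs of Section~\ref{sec:lfp}}\label{app:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:subsumes}]
The translation into LFP applies equally to past modalities and to unguarded recursion, and Theorem~\ref{thm:lfp} translates the result back.

By Kleene's normal form, a $\Pi^1_1$ property of $\sim_t$ states that a certain tree of finite sequences of numbers is well founded, where the tree is computable from $\sim_t$ by a fixed algorithm. Addition and multiplication are LFP-definable from $<$, and with them the tree is first-order definable. Well-foundedness says that the root belongs to the least set that contains every node all of whose children it contains. So the property is LFP-definable. Its complement is too, which covers $\Sigma^1_1$.
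\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
By~\cite[Sec.~2.4]{Source}, a trace satisfies $\varphi$ iff it has an annotation. This is a countable graph that obeys local conditions and has no infinite path of a specified arithmetical kind. Being an annotation is a $\Pi^1_1$ condition, so satisfiability is in $\Sigma^1_2$.

For hardness, write a $\Sigma^1_2$ set as $\{n:\exists\alpha\in2^\N.\,P(\alpha,n)\}$ with $P\in\Pi^1_1$. Let $\alpha_t(j)=1$ iff $t_{2j}=t_{2j+1}$. Every $\alpha$ equals $\alpha_t$ for some rich $t$. By the previous proof we can compute from $n$ a formula that expresses $P(\alpha_t,n)$ on rich traces. The formula $\forall z.(\neg\f{Occ}(z)\vee\exists e.\f{Def}(e,z))$ says that every first occurrence of a value is followed by another, so it defines $\Rich$. The conjunction of the two formulae is satisfiable iff $n$ belongs to the set.

For the hierarchy, we use the following theorem~\cite{Lubarsky,Bradfield}: for every $n$, some set $A\subseteq\N$ is LFP-definable over $(\N,+,\times)$ but not with alternation depth $n$. Consider the traces whose initial run of equal values has length $m+1$ for some $m\in A$. By Theorem~\ref{thm:lfp}, a formula of \muH{} expresses this property on rich traces. Suppose that one of alternation depth $n$ does. Identify $\D$ with $\N$. The structures of the rich traces $0^{m+1}\,1\,2\,3\ldots$ are first-order interpretable in $(\N,+,\times)$, uniformly in $m$. The translation into LFP keeps the nesting of fixed points, so it defines $A$ with alternation depth $n$, a contradiction.
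\end{proof}

\subsection{Proof of Theorem~\ref{thm:nseth}}\label{app:nseth}

Consider the traces
\[
\#\,a_1\ldots a_m\,\#\,u_1v_1\ldots u_sv_s\,\#\,t',
\]
where $\#$ now stands for the first value of the trace and differs from all $a_i$, $u_j$ and $v_j$. Put $E=\{(u_j,v_j):1\le j\le s\}$. Let $Q$ consist of those traces of this shape in which, for every $y$ with $(y,y)\in E$, there is a $c$ such that $(y,c)\in E$ and $(a_i,c)\in E$ for all $i$.

A scan that ends at the third $\#$ checks the shape. From any position after the first $\#$ and up to the second, such a scan also checks that a given pair is in $E$, or that it is not. Call these least fixed-point formulae $\f{Edge}$ and $\f{NoEdge}$. After storing and reading the first value and checking the shape, we express $Q$ by
\[
\forall y.\Big(\f{NoEdge}(y,y)\vee\exists c.\big(\f{Edge}(y,c)\wedge\min X.(\cur=\#\vee\exists a.(\cur=a\wedge\f{Edge}(a,c)\wedge\nx X))\big)\Big).
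\]
So $Q$ is definable in \minH. Every trace in $Q$ has a good prefix, which ends at the third $\#$. By Proposition~\ref{prop:source}(2), $Q$ is definable in \gH.

Suppose that $Q=\sem\varphi$ for some $\varphi\in\cH$ with $r$ data variables. Let $m\ge1$ be a constant, to be chosen below. Given a CNF formula $F$ with $n$ variables, split its variables into $m+1$ groups of size at most $\lceil n/(m+1)\rceil$. Let $V$ consist of $\#$, the clauses of $F$, and the truth assignments to single groups, all treated as distinct values. Then $N=|V|=O(2^{n/(m+1)}|F|)$.

Let $E$ contain $(a,c)$ whenever the assignment $a$ satisfies no literal of the clause $c$, and $(y,y)$ for every assignment $y$ to the last group. For assignments $\bar a=a_1\ldots a_m$ to the first $m$ groups, let $t(\bar a)=\#\,\bar a\,\#\,E\,\#^\omega$, where $E$ is listed in a fixed order. This trace lies in $Q$ iff every completion of $\bar a$ falsifies some clause. So $F$ is unsatisfiable iff $\varphi$ holds on all the traces $t(\bar a)$.

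On these traces we may restrict quantifiers to $V$ and $r$ further values. There are then $O(N^r)$ pairs of a subformula and an environment. First compute which of these pairs hold on $\#^\omega$, by a least fixed-point iteration. Then work backwards through $\#E$, which has length $O(N^2)$. This yields a table of the pairs that hold on the common suffix $\#E\#^\omega$. It takes deterministic time $O(N^C)$, where $C$ depends only on $\varphi$.

For each $\bar a$, now evaluate $\varphi$ nondeterministically on the first $m+1$ positions of $t(\bar a)$. Guess a value at each $\exists$, guess a side at each $\vee$, and follow both sides of each $\wedge$. On reaching position $m+1$, consult the table. Recursion is guarded and $\varphi$ has no universal quantifier, so the number of steps is bounded in terms of $\varphi$ and $m$ alone. Some sequence of guesses succeeds iff $\varphi$ holds on $t(\bar a)$.

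Choose $m\ge C$. The whole procedure recognises unsatisfiability in nondeterministic time
\[
\big(N^C+N^m\big)\,|F|^{O(1)}\le 2^{nm/(m+1)}\,|F|^{O(1)} .
\]
A $k$-CNF formula without repeated clauses has size polynomial in $n$. So for every $k$ the time is $O(2^{(1-\epsilon)n})$ with $\epsilon=1/(m+2)$, which does not depend on $k$. This contradicts NSETH. \qed

\end{document}
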